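\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}

\title{Cyclic Matrices in Maximal Reducible Matrix Groups and Algebras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it cyclic} matrices are those whose minimal and characteristic polynomials coincide. In 2011 Brown, Praeger and Giudici showed that their proportion in the stabiliser of an $r$-dimensional subspace, in either $\GL(n,q)$ or $\M(n,q)$, tends to a limit $1-q^{-2}+O(q^{-3})$ as $n$ grows. They also stated that the distance from the limit is $O(d^{-n})$ whenever $1<d<q(q-1)$. We give a short, self-contained proof based on one estimate for an Euler product in two variables. The estimate $1-q^{-2}+O(q^{-3})$ is obtained uniformly in $r$ and $n$, and for groups the range of $d$ is enlarged to $1<d<q^2$. For algebras we show that the distance from the limit is asymptotic to a positive multiple of $q^{-n}$. Thus the rate stated for algebras is correct for $q=2$ but false for $q\ge3$, and we prove its sharp replacement.
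\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Let $V=\F_q^n$ and let $U$ be a subspace of dimension $r$, where $0<r<n$. The matrices that map $U$ into itself form a {\it maximal reducible algebra} $\M(V)_U$, and its units form a {\it maximal reducible group} $\GL(V)_U$. We write $c_{\M,r}(n)$ and $c_{\GL,r}(n)$ for the proportions of their elements that are {\it cyclic}, that is, have equal minimal and characteristic polynomials. Interest in such proportions comes from the version of the {\sc Meataxe} due to Neumann and Praeger \cite{NPcyclic,NPmeataxe}, which needs to find a cyclic matrix by random selection.

When no subspace is prescribed, the limiting proportions in $\GL(n,q)$ and $\M(n,q)$ were found by Wall \cite{Wall} and by Fulman \cite{Fcycle}. They are
\[
\frac{1-q^{-5}}{1+q^{-3}}\qquad\mbox{and}\qquad(1-q^{-5})\prod_{i\ge3}(1-q^{-i})
\]
respectively. Fulman \cite{Faffine} went on to treat the groups with $r=1$. For general $r$, the main theorem of Brown, Praeger and Giudici \cite[Theorem 1.1]{BPG} asserts that $c_{\GL,r}(n)$ and $c_{\M,r}(n)$ tend to limits of the form $1-q^{-2}+O(q^{-3})$, each with error $O(d^{-n})$ for all $d$ with $1<d<q(q-1)$. Their proof builds a generating function for each $r$ by repeated partial differentiation, imports Wall's convergence theorem, and then sums over all factorisation types of polynomials of degree $r$.

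Later Brown, Giudici, Glasby and Praeger \cite{BGGP} gave a shorter argument for the leading terms. They proved that
\[
q^{-2}-\tfrac43q^{-3}\le1-c_{\M,r}(n)\le q^{-2}+\tfrac{35}3q^{-3}
\]
and indicated how to adapt the proof to groups. They use one count for the upper bound, another for the lower bound, and the estimates of \cite{NPcyclic}. The existence of the limits and the rate of convergence are not addressed by that argument.

We obtain the limits, their leading terms and the rates from a single calculation. Put $\omega(m)=\prod_{i=1}^m(1-q^{-i})$, where $m=\infty$ is allowed.

\begin{theorem}\label{main}
Let $q$ be a prime power and let $0<r<n$. As $n\to\infty$ with $q$ and $r$ fixed, $c_{\GL,r}(n)$ and $c_{\M,r}(n)$ tend to limits $c_{\GL,r}(\infty)$ and $c_{\M,r}(\infty)$, and the following hold.
\begin{enumerate}
\item[$(a)$] Both $c_{\GL,r}(n)$ and $c_{\M,r}(n)$, and hence both limits, equal $1-q^{-2}+O(q^{-3})$, with an implied constant independent of $q$, $r$ and $n$.
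\item[$(b)$] For fixed $q$, $r$ and $d$ with $1<d<q^2$,
\[
c_{\GL,r}(n)-c_{\GL,r}(\infty)=O(d^{-n}).
\]
\item[$(c)$] For fixed $q$, $r$ and $d$ with $1<d<q^2$,
\[
c_{\M,r}(n)-c_{\M,r}(\infty)=\kappa q^{-n}+O(d^{-n}),
\]
where $\kappa=\frac{q^r}{q-1}\bigl(c_{\M,r}(\infty)-\omega(r)\omega(\infty)\bigr)>0$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} contains every assertion of \cite[Theorem 1.1]{BPG} except one, and that one is false. By $(c)$, the bound $|c_{\M,r}(n)-c_{\M,r}(\infty)|=O(d^{-n})$ holds if and only if $d\le q$. This covers the stated range $1<d<q(q-1)$ when $q=2$, but for $q\ge3$ the bound fails whenever $q<d<q(q-1)$. Remark \ref{pole} explains the discrepancy.

The statements about groups are proved in Section \ref{groups}, and those about algebras in Section \ref{algebras}. The proofs use none of the results quoted above, but they owe two ideas to that work. The counting formula of Lemma \ref{count} appears in \cite[Sections 4.1 and 4.3]{BPG}. The technique of dividing an Euler product by products known in closed form is that of Wall and Fulman; see also \cite{Fsurvey,FNP}.

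The simplification comes from giving $\dim U$ and $\dim V/U$ a variable each, instead of fixing $r$. The generating function is then an explicit product, and factorisation types never appear. For groups it has the form
\[
\frac{1-utq^{-2}+O(q^{-3})}{(1-u)(1-t)},
\]
from which the leading terms can be read off for all $r$ and $n$ at once. In Section \ref{stable} we deduce, as a by-product, the stabilisation of coefficients conjectured in \cite[Section 4.4]{BPG}.

\section{Preliminary Results}

Throughout, $s=n-r$. The letters $f,g,h$ denote monic polynomials in $\F_q[x]$, and $p$ denotes a monic irreducible polynomial.

\subsection{Cyclic Matrices with an Invariant Subspace}

Let $\varphi(h)$ be the number of units of $\F_q[x]/(h)$, with $\varphi(1)=1$. By the Chinese Remainder Theorem $\varphi$ is multiplicative on coprime polynomials. Also $\varphi(p^m)=N^m(1-N^{-1})$ for $m\ge1$, where $N=q^{\deg p}$.

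\begin{lemma}\label{count}
Let $\deg f=r$ and $\deg g=s$. The number of cyclic matrices in $\M(V)_U$ with characteristic polynomial $f$ on $U$ and $g$ on $V/U$ is $|\GL(V)_U|/\varphi(fg)$.
\end{lemma}

\begin{proof}
Let $R=\F_q[x]/(fg)$. A matrix $A$ is cyclic with characteristic polynomial $fg$ exactly when some linear isomorphism $\sigma:R\to V$ carries multiplication by $x$ to $A$. The $x$-invariant subspaces of $R$ are the ideals $hR$ with $h\mid fg$, and $x$ has characteristic polynomial $h$ on $R/hR$. So $A$ is one of the matrices to be counted if and only if $\sigma$ maps $gR$ onto $U$.

As $\dim gR=r$, there are $|\GL(V)_U|$ such isomorphisms. Two of them give the same $A$ if and only if they differ by an $\F_q[x]$-module automorphism of $R$. These automorphisms are the multiplications by the $\varphi(fg)$ units, and all of them preserve $gR$.
\end{proof}

\subsection{Power Series}

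For a real power series $P=\sum_{i,j\ge0}P_{ij}u^it^j$ and a number $d\ge1$, put
\[
\|P\|_d=\sum_{i,j}|P_{ij}|\,d^j.
\]
The series of finite norm form a complete normed algebra, with $\|PQ\|_d\le\|P\|_d\|Q\|_d$. The geometric series gives $\|(1+P)^{-1}\|_d\le(1-\|P\|_d)^{-1}$ when $\|P\|_d<1$. If $S=\sum_\nu\|P_\nu\|_d$ is finite, then multiplying out shows that $\prod_\nu(1+P_\nu)$ converges in norm and that
\begin{equation}\label{product}
\Bigl\|\prod_\nu(1+P_\nu)-1-\sum_\nu P_\nu\Bigr\|_d\le e^S-1-S.
\end{equation}
In an equation between power series, $O(q^{-m})$ stands for a series $P$ with $\|P\|_1$ at most an absolute constant times $q^{-m}$.

The coefficient of $u^rt^s$ in $P/((1-u)(1-t))$ is the partial sum
\[
P[r,s]=\sum_{i\le r,\;j\le s}P_{ij}.
\]
If $\|P\|_d$ is finite, this sum has a limit $P[r,\infty]$ as $s\to\infty$, and the definition of the norm gives
\begin{equation}\label{tail}
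|P[r,s]|\le\|P\|_1,\qquad|P[r,\infty]-P[r,s]|\le\|P\|_d\,d^{-s-1}.
\end{equation}

\section{The Method of Wall}\label{wall}

Wall \cite{Wall} writes his generating functions as products over irreducible polynomials and compares them with products that can be evaluated exactly. We record the comparison products that we need, as identities of formal power series. There are $q^m$ monic polynomials of degree $m$, so unique factorisation gives
\begin{equation}\label{zeta}
\prod_p(1-z^{\deg p})=1-qz.
\end{equation}
For $|z|<q^{-1}$ this also holds numerically, by absolute convergence.

To each $p$, of degree $k$ say, we attach the quantities
\[
N=q^k,\qquad\alpha=(uq^{-2})^k,\qquad\beta=(tq^{-2})^k,
\]
whose dependence on $p$ is left implicit. Since $1+\beta=(1-\beta^2)/(1-\beta)$, Equation (\ref{zeta}) yields
\begin{equation}\label{closed}
\prod_p(1-N\beta)=1-t,\qquad\prod_p(1+\beta)=\frac{1-t^2q^{-3}}{1-tq^{-1}}.
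\end{equation}
Taking the quotient and removing the factor for $p=x$, we get
\begin{equation}\label{Z}
\prod_{p\ne x}\frac{1+\beta}{1-N\beta}=\frac{Z(t)}{1-t},\qquad\mbox{where }Z(t)=\frac{1-t^2q^{-3}}{1+tq^{-2}}.
\end{equation}
The same identities hold with $\alpha,u$ in place of $\beta,t$.

\section{Maximal Reducible Groups and Algebras}

\subsection{The Generating Function}

Define
\[
C_\M=\sum_{f,g}\frac{u^{\deg f}t^{\deg g}}{\varphi(fg)},
\]
and let $C_\GL$ be the same sum restricted to pairs with $x\nmid fg$. A matrix counted in Lemma \ref{count} is invertible exactly when $x\nmid fg$, and the block triangular form shows that $|\GL(V)_U|=\omega(r)\omega(s)|\M(V)_U|$. Hence, for $r,s\ge1$, the coefficients of $u^rt^s$ in $C_\GL$ and $C_\M$ are respectively
\begin{equation}\label{coefficients}
c_{\GL,r}(n)\qquad\mbox{and}\qquad a(r,s):=\frac{c_{\M,r}(n)}{\omega(r)\omega(s)}.
\end{equation}

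As $\varphi$ is multiplicative, $C_\M=\prod_pF_p$ and $C_\GL=\prod_{p\ne x}F_p$, where
\begin{equation}\label{Fp}
F_p=1+\frac{N}{N-1}\sum_{i+j>0}(N\alpha)^i(N\beta)^j
=\frac{N-(1-N\alpha)(1-N\beta)}{(N-1)(1-N\alpha)(1-N\beta)}.
\end{equation}
We take out the factors whose products were found in Section \ref{wall}, writing
\begin{equation}\label{split}
F_p=\frac{1+\alpha}{1-N\alpha}\cdot\frac{1+\beta}{1-N\beta}\cdot(1+D_p).
\end{equation}
Subtracting $(N-1)(1+\alpha)(1+\beta)$ from the last numerator in (\ref{Fp}) shows that
\begin{equation}\label{Dp}
D_p=\frac{\alpha+\beta-(N^2+N-1)\alpha\beta}{(N-1)(1+\alpha)(1+\beta)}.
\end{equation}
By (\ref{Z}) we now have
\begin{equation}\label{H}
C_\GL=\frac{H}{(1-u)(1-t)},\qquad\mbox{where }H=Z(u)Z(t)\prod_{p\ne x}(1+D_p).
\end{equation}
The following estimate controls both large $n$ and large $q$.

\begin{lemma}\label{key}
Let $1\le d<q^2$ and $\theta=dq^{-2}$. Then, for every $m\ge1$,
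\[
\sum_{p\ne x,\;\deg p\ge m}\|D_p\|_d\le\frac{4\theta^m}{(1-\theta)^3}.
\]
\end{lemma}

\begin{proof}
Let $\deg p=k$. Then $\|\alpha\|_d=N^{-2}\le\theta^k=\|\beta\|_d$. Since $N^2+N-1\le2N^2$, the numerator in (\ref{Dp}) has norm at most $4\theta^k$, and so
\[
\|D_p\|_d\le\frac{4\theta^k}{(N-1)(1-\theta)^2}.
\]
There are at most $N-1$ irreducibles $p\ne x$ of degree $k$, because $x^k$ is not one of them. Now sum over $k\ge m$.
\end{proof}

\subsection{The Limiting Proportion in the Groups}\label{groups}

\begin{lemma}\label{Hlemma}
The norm $\|H\|_d$ is finite for $1\le d<q^2$, and
\[
H=1-utq^{-2}-(u^2+ut+t^2)q^{-3}+O(q^{-4}).
\]
\end{lemma}

\begin{proof}
For $1\le d<q^2$ the series $Z(u)$ and $Z(t)$ have finite norm. So does the product in (\ref{H}), by Lemma \ref{key} and (\ref{product}).

Now take $d=1$. By Lemma \ref{key}, $\sum_{p\ne x}\|D_p\|_1=O(q^{-2})$, and the $p$ of degree at least $2$ contribute $O(q^{-4})$ to this sum. The $q-1$ linear polynomials $p\ne x$ all have the same $D_p$. Hence (\ref{product}) and (\ref{Dp}) give
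\begin{align*}
\prod_{p\ne x}(1+D_p)&=1+\frac{(u+t)q^{-2}-(q^2+q-1)utq^{-4}}{(1+uq^{-2})(1+tq^{-2})}+O(q^{-4})\\
&=1+(u+t)q^{-2}-ut(q^{-2}+q^{-3})+O(q^{-4}).
\end{align*}
Multiply this by $Z(u)Z(t)=1-(u+t)q^{-2}-(u^2+t^2)q^{-3}+O(q^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for groups]
By (\ref{coefficients}) and (\ref{H}), $c_{\GL,r}(n)=H[r,s]$. As $r,s\ge1$, Lemma \ref{Hlemma} and the first inequality in (\ref{tail}) show that this is $1-q^{-2}+O(q^{-3})$, with an absolute constant. As $\|H\|_d$ is finite for $1<d<q^2$, the limit $H[r,\infty]$ exists, and the second inequality in (\ref{tail}) gives $(b)$.
\end{proof}

\subsection{Passing to the Matrix Algebras}\label{algebras}

The algebras differ from the groups only by the factor $F_x$ and the weight $\omega(r)\omega(s)$. Indeed $C_\M=F_xC_\GL$, so that $a(r,s)=(F_xH)[r,s]$.

\begin{proof}[Proof of Theorem \ref{main} for algebras]
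We treat the leading terms first and then the limit.

\medskip\noindent\textbf{Leading terms.}
By (\ref{Fp}),
\[
F_x=1+(u+t)(q^{-1}+q^{-2})+(u^2+ut+t^2)q^{-2}+O(q^{-3}),
\]
and so Lemma \ref{Hlemma} gives
\[
F_xH=1+(u+t)(q^{-1}+q^{-2})+(u^2+t^2)q^{-2}+O(q^{-3}).
\]
Let $\varepsilon\in\{0,1,2\}$ count how many of $r$ and $s$ are at least $2$. Then, with absolute constants,
\begin{align*}
a(r,s)&=1+2q^{-1}+(2+\varepsilon)q^{-2}+O(q^{-3}),\\
\omega(r)\omega(s)&=1-2q^{-1}+(1-\varepsilon)q^{-2}+O(q^{-3}).
\end{align*}
Their product is $c_{\M,r}(n)=1-q^{-2}+O(q^{-3})$, as required for $(a)$.

\medskip\noindent\textbf{The limit and the rate.}
Fix $q$, $r$ and $d$. It suffices to treat $q\le d<q^2$. Put $K=(1-tq^{-1})F_xH$, so that
\begin{equation}\label{K}
C_\M=\frac{K}{(1-u)(1-t)(1-tq^{-1})}.
\end{equation}
Applying (\ref{closed}) and (\ref{split}) to $C_\M=\prod_pF_p$, we find that
\[
K=(1-t^2q^{-3})\prod_p(1+\alpha)(1+D_p).
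\]
This product converges in the norm $\|\cdot\|_d$. Indeed $\sum_p\|\alpha\|_d\le\sum_{k\ge1}q^{-k}$, and $\sum_p\|D_p\|_d$ is finite by Lemma \ref{key}, since $D_x=D_{x-1}$. Thus $\|K\|_d$ is finite, and as $d\ge q$ we may substitute $t=q$ factor by factor. By (\ref{Fp}) and (\ref{split}),
\[
(1+\alpha)(1+D_p)=\frac{N-(1-N\alpha)(1-N\beta)}{(N-1)(1+\beta)}.
\]
At $t=q$ we have $\beta=N^{-1}$, and this factor becomes $(1-N^{-2})^{-1}$. Hence (\ref{zeta}) with $z=q^{-2}$ gives
\[
K(u,q)=(1-q^{-1})\prod_p(1-N^{-2})^{-1}=1.
\]

Let $b_j=\sum_{i\le r}K_{ij}$. We have just shown that $\sum_j|b_j|d^j<\infty$ and $\sum_jb_jq^j=1$. Taking the coefficient of $u^rt^s$ in (\ref{K}) gives
\[
a(r,s)=\sum_{j\le s}b_j\,\frac{q-q^{j-s}}{q-1}.
\]
For $j>s$ the summand has absolute value at most $|b_j|d^{j-s}$, so extending the sum to all $j$ changes it by $O(d^{-s})$. Therefore
\[
a(r,s)=a_r-\frac{q^{-s}}{q-1}+O(d^{-s}),\qquad\mbox{where }a_r=\frac{q}{q-1}\sum_jb_j.
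\]
Also
\[
\omega(s)=\omega(\infty)\prod_{i>s}(1-q^{-i})^{-1}=\omega(\infty)\Bigl(1+\frac{q^{-s}}{q-1}+O(q^{-2s})\Bigr).
\]
Multiplying, we obtain
\[
c_{\M,r}(n)=\omega(r)\omega(\infty)\Bigl(a_r+\frac{a_r-1}{q-1}\,q^{r-n}\Bigr)+O(d^{-n}).
\]
So the limit exists and equals $\omega(r)\omega(\infty)a_r$, and the formula in $(c)$ holds.

It remains to see that $\kappa>0$. The number $a(r,s)$ is a sum of $q^n$ terms $1/\varphi(fg)$. In each of them $\varphi(fg)\le q^n-q^s$, since the $q^s$ multiples of $f$ in $\F_q[x]/(fg)$ are not units. Hence $a_r\ge(1-q^{-r})^{-1}>1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{pole}
{\rm The argument for the rate in \cite[Section 4.3]{BPG} takes $(1-t)$ times Wall's series for the full matrix algebras to converge for $|t|<q^2$. That radius is correct for the groups, but for the algebras the factor belonging to $p=x$ contributes a pole at $t=q$. The weight $\omega(n-r)$ contributes a second term of order $q^{-n}$, and the inequality $a_r>1$ says that the two do not cancel.}
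\end{remark}

\subsection{Dependence on $r$}\label{stable}

Lemma \ref{Hlemma} also gives the next term for groups. With $\varepsilon$ as above,
\[
c_{\GL,r}(n)=1-q^{-2}-(1+\varepsilon)q^{-3}+O(q^{-4}).
\]
So the coefficient of $q^{-3}$ in $c_{\GL,r}(\infty)$ is $-2$ for $r=1$ and $-3$ for all $r\ge2$, in agreement with the values computed for $r\le7$ in \cite[Section 4.4]{BPG}. It is conjectured there that every coefficient in the expansion of $c_{\GL,r}(\infty)$ in powers of $q^{-1}$ is eventually independent of $r$. This follows from the symmetry between $u$ and $t$.

\begin{corollary}
For $1\le r<r'$ we have $c_{\GL,r'}(\infty)-c_{\GL,r}(\infty)=O(2^rq^{-2r-1})$, with an absolute constant.
\end{corollary}

\begin{proof}
Take $d=q^2/2$, so that $\theta=1/2$ in Lemma \ref{key}. In (\ref{H}), the norms of $Z(u)$ and of the product are then absolutely bounded, while $\|Z(t)\|_d\le2(1+q/4)$. So $\|H\|_d=O(q)$. Since $H_{ij}=H_{ji}$,
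\[
|H[r',\infty]-H[r,\infty]|\le\sum_{i>r}\sum_j|H_{ji}|\le\|H\|_d\,d^{-r-1}=O(2^rq^{-2r-1}).\qedhere
\]
\end{proof}

Letting $q\to\infty$, we see that the coefficient of $q^{-m}$ is the same for all positive $r\ge m/2$. This parallels Wall's stabilisation result for the full general linear groups; see \cite{Wall} and \cite[Section 4]{BF}.

\end{document}
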